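\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,graphicx}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbG}{\mathbb{G}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\MW}{\operatorname{MW}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Ker}{\operatorname{Ker}}
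\newcommand{\im}{\operatorname{im}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\ct}{\operatorname{ct}}

\title[Automorphisms of non-jacobian genus one surfaces]{Cohomologically trivial automorphisms of non-jacobian rational genus one surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the rational elliptic and quasi-elliptic surfaces without a section on which some non-trivial automorphism acts trivially on the Picard group, for every index and in every characteristic. Dolgachev and Martin gave a list of candidates, with upper bounds for the groups and for the numbers of moduli. We give a necessary and sufficient condition, construct all the surfaces, and compute the groups and the numbers of moduli exactly. Eight of the $43$ candidates do not exist, and one surface in characteristic $2$ has to be added. We also determine the image of the full automorphism group in that of the jacobian, and we prove the expected Ogg--Shafarevich description of tame quasi-elliptic torsors.
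\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Let $\Bbbk$ be an algebraically closed field of characteristic $p\ge 0$. A \emph{rational genus one surface} is a smooth projective rational surface $S$ over $\Bbbk$ with a relatively minimal elliptic or quasi-elliptic fibration $f:S\to\bbP^1$. The fibration is given by $|-mK_S|$ for an integer $m\geq 1$, the \emph{index} of $S$. If $m=1$, then $f$ has a section and $S$ is called \emph{jacobian}. Otherwise $f$ has exactly one multiple fiber $mF_0$. The subject of this paper is the group
$$\Aut_{\ct}(S)=\Ker\big(\Aut(S)\to \operatorname{O}(\Pic(S))\big)$$
of \emph{cohomologically trivial} automorphisms. Dolgachev and Martin \cite[Theorem 1.6]{DM} classified the jacobian surfaces for which it is non-trivial. For $m>1$ they obtained a necessary condition and upper bounds \cite[Theorem 6.8]{DM}, and left open which cases exist \cite[Remark 6.11]{DM}. Their bounds on the moduli of quasi-elliptic surfaces depend on a hypothesis called (OS). We complete the classification.

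\subsection{The invariants of $S$}
We use the following notation.
\begin{itemize}
\item $J\to \bbP^1$ is the jacobian fibration of $f$, with zero section $O$ and Mordell--Weil group $\MW(J)$.
\item $J_0$ is the fiber of $J$ over $f(F_0)$, and $J_0^0$ is the identity component of its smooth locus.
\item $\Aut_0(J)$ is the stabilizer of $O$, and $\varphi:\Aut(S)\to\Aut_0(J)$ is the natural homomorphism.
\item $\Aut_{\ct}(S)^\dagger$ is the subgroup of $\Aut_{\ct}(S)$ that acts trivially on the base $\bbP^1$.
\end{itemize}
The normal bundle $N=\calO_{F_0}(F_0)$ has order $m$, and Raynaud's theory gives an exact sequence
\begin{equation}\label{eq:lambda}
0\to \bbZ/m\bbZ\xrightarrow{\,1\mapsto N\,}\Pic^0(F_0)\xrightarrow{\ \lambda\ } J_0^0\to 0
\end{equation}
of algebraic groups. We call its class $\xi\in\Ext^1(J_0^0,\bbZ/m\bbZ)$ the \emph{local invariant} of $S$. If $J_0$ is smooth, then $\xi$ amounts to an embedding $\mu_m\to J_0$ onto the kernel of the isogeny dual to $\lambda$. If moreover $p\nmid m$, we fix a generator of $\mu_m$ and regard $\xi$ as a point of order $m$ on $J_0$.

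\subsection{Cohomologically trivial automorphisms}
Our main result is the following. It is the combination of Theorems \ref{thm:large} and \ref{thm:small}.

\begin{theorem}\label{thm:main}
Let $S$ be a rational genus one surface of index $m>1$.
\begin{enumerate}
\item The group $\Aut_{\ct}(S)$ is non-trivial if and only if $(J,J_0,\xi)$ is as in Table \ref{tab:small} or Table \ref{tab:large}.
\item In each case, $\Aut_{\ct}(S)$ and $\Aut_{\ct}(S)^\dagger$ are exactly the groups given in the tables.
\item Each case exists for all $p$ and $m$ that it allows, and has exactly the stated number of moduli.
\item The surfaces in a row of Table \ref{tab:large} are precisely those obtained from an equation in this row by contracting the zero section and blowing up a point of order $m$ on the identity component of the fiber over $t=\infty$.
\end{enumerate}
\end{theorem}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.25}
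\resizebox{\textwidth}{!}{$
\begin{array}{|l|c|c|c|c|c|c|c|}\hline
 & mF_0 & \text{Other reducible fibers} & \text{Condition} & \Aut_{\ct}(S)^\dagger & \Aut_{\ct}(S) & \text{Moduli} & p\\ \hline
1 & 3\tilde A_0 & \tilde E_8 & J:\ y^2+y=x^3+t,\quad J_0:\ t=0,\quad \xi=(0,0) & \bbZ/3\bbZ & \bbZ/3\bbZ & 0 & \ne 3\\
2 & 2\tilde A_0 & \tilde E_8 & J:\ y^2=x^3+x+t,\quad J_0:\ t=0,\quad \xi=(0,0) & \bbZ/2\bbZ & \bbZ/4\bbZ & 0 & \ne 2\\
3 & 2\tilde A_0 & \tilde E_8 & \text{not as in Case 2} & \bbZ/2\bbZ & \bbZ/2\bbZ & 1 & \text{any}\\
4 & 2\tilde A_0^* & \tilde E_8 & \text{none} & \bbZ/2\bbZ & \bbZ/2\bbZ & 0 & \ne 2\\ \hline
5 & 2\tilde A_0 & \tilde D_8 & \xi\text{ lies on the section of order }2 & \bbZ/2\bbZ & \bbZ/2\bbZ & 1 & \ne 2\\
6 & 2\tilde A_0 & (\tilde E_7,\tilde A_1)\text{ or }(\tilde E_7,\tilde A_1^*) & \xi\text{ lies on the section of order }2 & \bbZ/2\bbZ & \bbZ/2\bbZ & 1 & \ne 2\\
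7 & 2\tilde A_1 & \tilde E_7 & \text{none} & \bbZ/2\bbZ & \bbZ/2\bbZ & 0 & \ne 2\\ \hline
\end{array}$}
\medskip
\caption{The multiple fiber is smooth, or multiplicative with at most two components}
\label{tab:small}
\end{table}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.25}
\resizebox{\textwidth}{!}{$
\begin{array}{|l|c|c|c|c|c|c|}\hline
 & mF_0 & \text{Equation of $J$, with $J_0$ over $t=\infty$} & \Aut_{\ct}(S)^\dagger & \Aut_{\ct}(S) & \text{Moduli} & p\\ \hline
8 & m\tilde A_8,\ p\nmid m & y^2+txy+y=x^3 & \bbZ/\gcd(3,m)\bbZ & \bbZ/3\bbZ & 0 & \ne 3\\
9 & m\tilde A_7,\ p\nmid m & y^2+txy=x^3+ax^2+x & \bbZ/\gcd(2,m)\bbZ & \bbZ/2\bbZ & 1 & \ne 2\\ \hline
10 & p\tilde E_6 & y^2+ty=x(x-a)(x-b) & \{1\} & \bbZ/2\bbZ & 2 & \ne 2\\ \hline
11 & p\tilde E_7 & y^2+by=x^3+tx & \{1\} & \bbZ/3\bbZ & 1 & \ne 3\\
12 & 2\tilde E_7 & y^2+axy+by=x^3+tx,\ a\ne0 & \{1\}\text{ if }b\ne0,\ \ \bbZ/2\bbZ\text{ if }b=0 & \bbZ/2\bbZ & 2 & 2\\ \hline
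13 & 2\tilde D_8 & y^2+axy=x^3+tx^2+bx,\ b\ne0 & (\bbZ/2\bbZ)^2\text{ if }a\ne0,\ \ \bbZ/2\bbZ\text{ if }a=0 & \bbG_a & 2 & 2\\ \hline
14 & p\tilde E_8 & y^2=x^3+t & \{1\} & \bbZ/5\bbZ & 0 & \ne 2,3,5\\
15 & p\tilde E_8 & y^2=x^3+t & \{1\} & \bbG_a\rtimes\bbZ/5\bbZ & 0 & 2,3\\
16 & 3\tilde E_8 & y^2=x^3+ax+t,\ a\ne0 & \bbZ/3\bbZ & \bbG_a & 1 & 3\\
17 & 2\tilde E_8 & y^2+ay=x^3+t,\ a\ne0 & Q_8 & \bbG_a\circ Q_8 & 1 & 2\\
18 & 2\tilde E_8 & y^2+axy=x^3+t,\ a\ne0 & \bbZ/2\bbZ & \bbZ/2\bbZ & 1 & 2\\ \hline
\end{array}$}
\medskip
\caption{The remaining multiple fibers. There is no condition on $\xi$. In Cases 10--18 the index is $m=p>0$.}
\label{tab:large}
\end{table}

For example, in characteristic $0$ the group $\Aut_{\ct}(S)$ is cyclic of order at most $4$, and the order is $4$ for a single surface.

\begin{remark}\label{rem:intro}
Theorem \ref{thm:main} relates to earlier work as follows.
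\begin{enumerate}
\item Of the $43$ cases in \cite[Theorem 6.8]{DM}, the eight cases $9''$, $10'$, $14''$, $16'$, $23'$, $30'$, $30''$, $32'$ do not exist, and the others do. Our Case 1 with $p=2$ is missing from that list, and in our Case 2 with $p=3$ the group exceeds the bound given there. See Remark \ref{rem:compare}.
\item For $p\neq2$, Stadlmayr \cite{St} classified the rational genus one surfaces with global vector fields and computed the identity components of their automorphism schemes. This includes the existence and the moduli of Cases 15 and 16 for $p=3$.
\item Over $\mathbb{C}$, the groups $\Aut_{\ct}(S)$ in Cases 8 and 9 can be obtained from the results of Gross, Hacking and Keel \cite{GHK} on surfaces with an anticanonical cycle.
\end{enumerate}
\end{remark}

\subsection{Action on the jacobian}
By \cite[Theorem 1.1]{DM}, the kernel of $\varphi$ is $\MW(J)$, and its image is contained in the stabilizer of a torsion point. For the classification we need the exact image.

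\begin{theorem}\label{thm:jac}
Let $S$ be a rational genus one surface of index $m>1$.
\begin{enumerate}
\item The triple $(J,J_0,\xi)$ determines $S$ up to isomorphism.
\item If $\Aut_0(J)_\xi$ denotes the stabilizer of $(J_0,\xi)$, then there is an exact sequence
$$1\to\MW(J)\to\Aut(S)\xrightarrow{\ \varphi\ }\Aut_0(J)_\xi\to1.$$
\end{enumerate}
\end{theorem}

\begin{remark}
If $p\nmid m$, this follows from classical Ogg--Shafarevich theory. For elliptic curves, the underlying injectivity statement is due to Bertapelle and Tong \cite{BT}, who build on work of Raynaud. We combine their use of the pro-algebraic group $\Pic^0$ with Lichtenbaum's description of the Tate pairing \cite{Li}, and obtain a short proof that covers quasi-elliptic curves as well. A general duality theory for unipotent groups over local fields can be found in \cite[Section 4]{Su}.
\end{remark}

\subsection{Tame quasi-elliptic torsors}
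Theorems \ref{thm:main} and \ref{thm:jac} do not use condition (OS) of \cite[Definition 2.1]{DM}. In the last section, we show that it always holds, as expected there. The natural target of the isomorphism turns out to be the line dual to $J_0^0\cong\bbG_a$.

\begin{theorem}\label{thm:OS}
Let $G$ be the smooth locus of a quasi-elliptic curve with a rational point over $\Bbbk((t))$, and let $G_0\cong\bbG_a$ be the identity component of the special fiber of its N\'eron model. Then the tame torsors form a subgroup of $H^1(\Bbbk((t)),G)$, and the local invariant maps this subgroup isomorphically onto $\Ext^1(G_0,\bbZ/p\bbZ)\cong\Bbbk$.
\end{theorem}

For $p=2$, our equations are local versions of those found by Katsura and Sch\"utt \cite{KS}, who described the torsors that are Enriques surfaces. For torsors under forms of $\bbG_a$ in general, see \cite{Do}.

\begin{convention}
Fibers are named after affine Dynkin diagrams. In particular, $\tilde A_0,\tilde A_0^*,\tilde A_1,\tilde A_1^*$ are Kodaira's types $I_0,I_1,I_2,III$. Automorphism groups are abstract groups, and $\bbG_a\circ Q_8$ is the central product over $\bbZ/2\bbZ$. A class of surfaces has $d$ moduli if it is parametrized by a variety of dimension $d$ in which each isomorphism class appears finitely many times. References to \cite{DM} follow the arXiv version.
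\end{convention}

\section{Generalities}

For standard facts on genus one fibrations we refer to \cite[Chapter 4]{CDL} and \cite[Sections 2 and 3]{DM}. In this section, $S$ has index $m\ge1$. If $m=1$, then $F_0$ is an arbitrary fiber. We always have $F_0\in|-K_S|$. If $m>1$, then $m=p$ when $F_0$ is additive, and $p\nmid m$ when $F_0$ is multiplicative or supersingular. The fibers of $S$ and $J$ over the same point have the same type.

\subsection{The period homomorphism}
Let $L=K_S^\perp/\bbZ K_S\cong E_8$. Let $T_0\subseteq L$ be the root lattice spanned by the components of $F_0$, and let $T_1$ be the one spanned by the components of the other fibers. Restriction to the generic fiber gives an isomorphism
$$L/(T_0\oplus T_1)\cong\MW(J),$$
under which the map from $\MW(J)$ to the component group of $J_0$ is induced by $L\to T_0^\vee/T_0$ \cite[Lemma 5.1, Proposition 3.2]{DM}. This map is surjective if $T_0$ is primitive in $L$. The only imprimitive irreducible root sublattices of $E_8$ are $A_8$, $D_8$, and the copy of $A_7$ whose primitive closure is $E_7$. The orthogonal complement of a primitive $A_7$ contains no roots \cite{OS}.

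Let $\Lambda\subseteq\Pic(S)$ be the orthogonal complement of the components of $F_0$, so that $\Lambda/\bbZ K_S=T_0^\perp$. As in \cite{Lo} and \cite{Sa}, restriction to $F_0$ defines the \emph{period homomorphism}
$$\chi:\Lambda\to\Pic^0(F_0),\qquad\chi(K_S)=-N.$$
The composite $\lambda\circ\chi$ descends to $\bar\chi:T_0^\perp\to J_0^0$. By the construction of $\lambda$, recalled in Section \ref{sec:jac}, the section of $J$ defined by $\alpha\in T_0^\perp$ meets $J_0$ in the point $\bar\chi(\alpha)$. The next lemma is well known.

\begin{lemma}\label{lem:roots}
The roots of $T_1$ are exactly the roots of $T_0^\perp$ that lie in $\Ker(\bar\chi)$.
\end{lemma}

\begin{proof}
Clearly $T_1\subseteq\Ker(\bar\chi)$. A root in $\Ker(\bar\chi)$ has a lift $\alpha\in\Lambda$ with $\chi(\alpha)=0$. Suppose that neither $\alpha$ nor $-\alpha$ is effective. Since $-K_S$ is effective, Serre duality gives $h^2(\alpha)=h^2(\alpha+K_S)=0$, and Riemann--Roch gives $h^1(\alpha)=0$. Hence $h^1(\alpha|_{F_0})=0$, which is absurd because $\alpha|_{F_0}$ is trivial. So $\pm\alpha$ is an effective divisor supported on fibers. Its part on $F_0$ is orthogonal to all components of $F_0$, hence is a multiple of $F_0$.
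\end{proof}

\subsection{Halphen transforms}\label{sec:halphen}
Assume that $m>1$ and let $E\subset S$ be a $(-1)$-curve. We recall \cite[Theorem 4.2, Remark 4.5]{DM}. Contracting $E$ yields a weak del Pezzo surface $\calD$ of degree $1$, and blowing up the base point of $|-K_\calD|$ yields a jacobian surface $J'$. In general, $J'\not\cong J$. The curve $F_0$ is mapped isomorphically to a fiber $J_0'$ of $J'$, and $E$ becomes a point $P$ of order $m$ on its identity component, with $N=\calO(O-P)$. Moreover,
\begin{equation}\label{eq:stab}
\Aut_{\ct}(S)=\{g\in\Aut_{\ct}(J'):g(P)=P\}.
\end{equation}
Conversely, every such triple $(J',J_0',P)$ comes from a pair $(S,E)$, and we call $S$ its \emph{Halphen transform}. The period homomorphism of $(J',J_0')$ is the restriction $\chi_E$ of $\chi$ to $\Lambda\cap E^\perp\cong T_0^\perp$.

\begin{lemma}\label{lem:curves}
Let $S$ have index $m>1$.
\begin{enumerate}
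\item Up to isomorphism, only finitely many triples $(J',J_0',P)$ have Halphen transform $S$.
\item If $\im(\chi)=\langle N\rangle\oplus C$ for a subgroup $C$, then $E$ can be chosen such that $\im(\chi_E)=C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that two $(-1)$-curves have the same class on the generic fiber and the same intersection numbers with all fiber components. Then they differ by a multiple of $K_S$, so they coincide. Translation by $\sigma\in\MW(J)$ changes the class on the generic fiber by $m\sigma$. Since $\MW(J)/m\MW(J)$ is finite, there are finitely many orbits of $(-1)$-curves. This proves (1).

For (2), start with any $(-1)$-curve $E_1$. Given $v\in K_S^\perp$, there is a unique $n\in\bbZ$ such that $e=E_1+v+nK_S$ satisfies $e^2=e.K_S=-1$. The restriction of $\chi$ to $\Lambda\cap e^\perp\cong T_0^\perp$ is $\alpha\mapsto\chi_{E_1}(\alpha)-(\alpha.v)N$. As $T_0^\perp$ is primitive in the unimodular lattice $L$, we can choose $v$ such that its image is $C$.

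Reflections in $(-2)$-curves preserve $\Lambda$ and $\chi$, and every class with $e^2=e.K_S=-1$ is effective by Riemann--Roch. Minimizing the degree of $e$ in its orbit, we may thus assume that $e.R\ge0$ for all $(-2)$-curves $R$. Write $e=E+Z$, where $E$ is irreducible, $E.K_S=-1$, and $Z$ is effective and supported on fibers. Then $-1=e.Z+E.Z+E^2$ and $E^2\ge-1$. So $E$ is a $(-1)$-curve and $e.Z=E.Z=0$. Hence $Z^2=0$, so $Z$ is a multiple of $F_0$, and $E.Z=0$ forces $Z=0$.
\end{proof}

\section{The image of $\Aut(S)$ in the automorphism group of the jacobian}\label{sec:jac}

Let $R=\Bbbk[[t]]$ and $K=\Bbbk((t))$. Let $G$ be the smooth locus of a genus one curve $Y$ over $K$ with a rational point. Let $\calG^0$ be the identity component of its N\'eron model, with special fiber $G_0$. For $\omega\in H^1(K,G)$, we denote by $Y_\omega$ the corresponding twist of $Y$ and by $X$ its minimal regular model. The special fiber of $X$ is $mF$, where $m$ is the order of $\omega$. We say that $\omega$ is \emph{tame} if $\calO_F(F)$ has order $m$.

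Let $\Pic^0(X)$ be the group of line bundles of degree $0$ on all components of $F$. By Raynaud's theory (see \cite{Ra}, \cite[Theorem 3.7]{LLR}, \cite[Section 3]{DM}), restriction to the generic fiber gives an exact sequence
$$0\to\bbZ/m\bbZ\xrightarrow{\,1\mapsto\calO_X(F)\,}\Pic^0(X)\to\calG^0(R)\to0,$$
compatible with extensions of $\Bbbk$. If $\omega$ is tame, it reduces to an exact sequence of algebraic groups $0\to\bbZ/m\bbZ\to\Pic^0(F)\to G_0\to0$. This is \eqref{eq:lambda}. Sending $1$ to $1/m$, we obtain a class
$$\xi(\omega)\in\Ext^1(G_0,\bbQ/\bbZ):=\varinjlim\Ext^1(G_0,\tfrac1n\bbZ/\bbZ).$$

\begin{proposition}\label{prop:local}
Let $\omega_1,\dots,\omega_r\in H^1(K,G)$ be tame and let $n_i\in\bbZ$. Then $\sum n_i\omega_i=0$ if and only if $\sum n_i\xi(\omega_i)=0$.
\end{proposition}

\begin{proof}
Let $\kappa\supseteq\Bbbk$ be a perfect field and let $a\in\calG^0(\kappa[[t]])$. For any $\omega$, tame or not, we view $a$ as a Galois invariant divisor class of degree $0$ on $Y_\omega$ over the separable closure of $\kappa((t))$. The obstruction to descending it to a line bundle lies in $\Br(\kappa((t)))$. Let $e_a(\omega)\in H^1(\kappa,\bbQ/\bbZ)$ be the residue of this obstruction.

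We can compute it as follows. Suppose that $\kappa'/\kappa$ is finite Galois and that $\calL\in\Pic^0(X\otimes_R\kappa'[[t]])$ maps to $a$. Choose isomorphisms $\sigma^*\calL\cong\calL(n_\sigma F)$ for $\sigma\in\operatorname{Gal}(\kappa'/\kappa)$. On the generic fiber, their failure to be a descent datum is a $2$-cocycle with values in $\kappa'((t))^\times$, whose valuation is $\pm(n_\sigma+n_\tau-n_{\sigma\tau})/m$. Thus, with a suitable sign convention,
\begin{equation}\label{eq:char}
e_a(\omega)\text{ is the character }\sigma\mapsto n_\sigma/m.
\end{equation}

\smallskip\noindent\textit{Claim 1: $e_a(\omega)$ is additive in $\omega$.}

The obstruction is a differential of the Hochschild--Serre spectral sequence. It is therefore defined, additive in the divisor class, and functorial, on all geometrically integral varieties whose geometric units are constant. This applies to the smooth locus $Y_\omega^\sharp$, which is geometrically an elliptic curve or an affine line, and to $Y_\omega^\sharp\times Y_{\omega'}$. Twisting the action of $G$ on $Y$ gives a morphism $\mu:Y_\omega^\sharp\times Y_{\omega'}\to Y_{\omega+\omega'}$. Since $G$ acts trivially on $\Pic^0_Y$, the see-saw principle gives $\mu^*a=\mathrm{pr}_1^*a+\mathrm{pr}_2^*a$ over the separable closure. The claim follows.

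\smallskip\noindent\textit{Claim 2: If $\omega$ is tame, then $e_a(\omega)$ is the pull-back of $\xi(\omega)$ along the reduction $\bar a\in G_0(\kappa)$.}

Since $\kappa$ is perfect, the obstruction is split by an unramified extension. So $\kappa'$ and $\calL$ as above exist. The point $\calL|_F$ of $\Pic^0(F)$ lies over $\bar a$, and we conclude by \eqref{eq:char}.

\smallskip\noindent\textit{Claim 3: If $\omega\ne0$, then $e_a(\omega)\ne0$ for some $\kappa$ and $a$.}

The groups $P_n=\Pic^0(X\otimes R/t^n)$ are smooth connected algebraic groups over $\Bbbk$, and the maps $P_{n+1}\to P_n$ are surjective. Let $\kappa'$ be the perfect closure of the union of their function fields. By Grothendieck's existence theorem,
$$\Pic^0(X\otimes_R\kappa'[[t]])=\varprojlim P_n(\kappa'),$$
so the generic points define a line bundle $\calL$. Translation by $\calO_X(F)$ defines an automorphism $\sigma$ of $\kappa'$ of order $m$ with $\sigma^*\calL\cong\calL(F)$. Let $\kappa$ be its fixed field. The image $a$ of $\calL$ is $\sigma$-invariant, so it lies in $\calG^0(\kappa[[t]])$. By \eqref{eq:char}, $e_a(\omega)$ has order $m>1$.

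\smallskip
If $\sum n_i\xi(\omega_i)=0$, then the three claims show that $\sum n_i\omega_i=0$. For the converse, take for $a$ a lift of the generic point of $G_0$. A non-zero class in $\Ext^1(G_0,\bbQ/\bbZ)$ is represented by a connected \'etale cover of degree $>1$, so it is non-zero at the generic point. Now apply Claims 1 and 2.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:jac}]
Since $J$ is rational, the Weil--Ch\^atelet group of its generic fiber is the direct sum of the local Weil--Ch\^atelet groups (\cite[Chapter 4]{CDL}, \cite[Section 2.1]{DM}). The class of $S$ is tame at $f(F_0)$ and trivial elsewhere. By Proposition \ref{prop:local}, an isomorphism between the triples of two surfaces $S_1$ and $S_2$ therefore carries the class of $S_1$ to the class of $S_2$. So it is induced by an isomorphism of the generic fibers, which extends to the relatively minimal models. This proves (1), and it shows that $\Aut_0(J)_\xi\subseteq\im(\varphi)$. The opposite inclusion holds because \eqref{eq:lambda} is functorial. The kernel of $\varphi$ is the group of translations \cite[Theorem 3.3]{DM}.
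\end{proof}

\section{The classification of the groups $\Aut_{\ct}(S)$}

\subsection{Jacobian surfaces with a marked fiber}
In this subsection, $J$ is any jacobian rational genus one surface and $J_0$ is any fiber. We set
$$\Aut_{\ct}(J,J_0)=\{g\in\Aut_{\ct}(J): g\text{ fixes }J_0^0\text{ pointwise}\}.$$
These groups are treated in \cite[Lemma 6.6]{DM}. We compute them afresh, because we need normal forms with parameters and because two of the groups $\Aut_{\ct}(J)$ in \cite{DM} have to be enlarged.

\begin{lemma}\label{lem:trivial}
If $\Aut_{\ct}(J,J_0)$ is non-trivial, then $J_0$ is of type $\tilde E_6$, $\tilde E_7$, or $\tilde E_8$, or $T_0$ is imprimitive.
\end{lemma}

\begin{proof}
Assume that $T_0$ is primitive and let $g\in\Aut_{\ct}(J,J_0)$. Since $g$ preserves every section, it commutes with all translations. These act transitively on the simple components of $J_0$, so $g$ fixes each simple component pointwise.

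If $J_0$ is reduced, choose a birational morphism $J\to\bbP^2$. Then $g$ descends to a projective transformation that fixes a reduced cubic pointwise, so $g=1$.

It remains to exclude the types $\tilde D_n$ with $4\le n\le7$. Let $C_1,\dots,C_{n-3}$ be the chain of double components. Let $\Theta_0,\Theta_1$ be simple components meeting $C_1$, with $\Theta_0.O=1$, and let $\Theta_2,\Theta_3$ be the other two, which meet $C_{n-3}$. The Picard group of the weak del Pezzo surface obtained by contracting $O$ is generated by negative curves, so $\MW(J)$ is generated by sections disjoint from $O$. As $\{\Theta_0,\Theta_1\}$ is a proper subgroup of the component group, we may assume that one such section $Q$ meets $\Theta_2$. The chain
$$O+\Theta_0+C_1+\dots+C_{n-3}+\Theta_2+Q$$
has self-intersections $-1,-2,\dots,-2,-1$. Hence it is a fiber of a $\bbP^1$-fibration, and $\Theta_1,\Theta_3$ are sections of this fibration. So $g$ acts trivially on the base and fixes two points of the generic fiber. Its multiplier at the first point is the constant by which it acts on the normal bundle of $\Theta_1$. The curve $C_1$ is transversal to $\Theta_1$, and it is fixed pointwise since it contains three fixed points. So this constant is $1$, and $g=1$.
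\end{proof}

Place $J_0$ over $t=\infty$ and choose a Weierstrass equation with coefficients $a_i\in\Bbbk[t]$, $\deg a_i\le i$. Isomorphisms preserving $O$ and $J_0$ are substitutions
\begin{equation}\label{eq:subst}
(t,x,y)\mapsto(t',\ u^2x+r,\ u^3y+u^2sx+w),\qquad t'=\rho t+\rho_0,
\end{equation}
where $u,\rho\in\Bbbk^\times$, $\rho_0\in\Bbbk$, and $r,s,w\in\Bbbk[t]$ have degrees at most $2,1,3$. If $\deg a_i<i$ for all $i$, then $z=tx/y$ restricts to an isomorphism $J_0^0\cong\bbG_a$, and a substitution between two such equations multiplies $z$ by $\rho/u$.

\begin{lemma}\label{lem:E8}
A jacobian surface $J$ with a fiber of type $\tilde E_8$ over $t=\infty$ has one of the following equations, and $\Aut_0(J)=\Aut_{\ct}(J)$ consists of the listed automorphisms.
\begin{enumerate}
\item $y^2=x^3+ax+t$ with $p\ne2$: the maps $(u^6t-r^3-ar,\ u^2x+r,\ u^3y)$, where $r\in\Bbbk$, $3r=0$, and $u^4a=a$.
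\item $y^2+ay=x^3+t$ with $p=2$: the maps $(u^6t+w^2+aw+s^6,\ u^2x+s^2,\ u^3y+u^2sx+w)$, where $s,w\in\Bbbk$, $s^4=as$, and $u^3a=a$.
\item $y^2=x^3+ax^2+t$ with $p=3$, or $y^2+axy=x^3+t$ with $p=2$, where $a\ne0$: the identity and the inversion.
\end{enumerate}
\end{lemma}

\begin{proof}
The components of the fiber and $O$ generate $\Pic(J)$, so $\Aut_0(J)=\Aut_{\ct}(J)$. By Tate's algorithm, we may assume that $a_1,\dots,a_4$ are constant and $a_6=t$. Constant substitutions lead to the stated equations. Now insert \eqref{eq:subst} and compare coefficients. In (1) we get $s=w=3r=0$ and $\deg(r^3+ar)\le1$. In (2) we get $r=s^2$, $s^4=as$, and $\deg(w^2+aw)\le1$. So $r,s,w$ are constant, and the formulas follow. In (3) we get $r=w=0$ and $u^2=1$, with $s=0$ if $p=3$ and $s\in\{0,a\}$ if $p=2$.
\end{proof}

\begin{proposition}\label{prop:marked}
The group $\Aut_{\ct}(J,J_0)$ is non-trivial if and only if $(J,J_0)$ is given by an equation in Table \ref{tab:large}, with $p\geq 0$ as in the last column. It is then the group in the column $\Aut_{\ct}(S)$.
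\end{proposition}

\begin{proof}
We go through the types allowed by Lemma \ref{lem:trivial}. The degree bounds in the additive cases come from Tate's algorithm at $t=\infty$. Except in the first case, $(0,0)$ is a section, so a cohomologically trivial automorphism has $r=w=0$.

\smallskip
\underline{Type $\tilde E_8$.} The automorphisms in Lemma \ref{lem:E8} multiply $z$ by $u^5$. Imposing $u^5=1$ gives \textbf{Cases 14--18}. In Case 17 we have $u=1$, the subgroup $\{s=0\}\cong\bbG_a$ is central, and the subgroup fixing $t$ is the $2$-Sylow subgroup $Q_8$ of the automorphism group of the supersingular generic fiber.

\smallskip
\underline{Type $\tilde E_7$.} Here $a_1,a_2,a_3$ are constant, $\deg a_4=1$, and $\deg a_6\le1$. Constant substitutions remove $a_6$ and $a_2$, and we arrive at
\begin{equation}\label{eq:E7}
y^2+axy+by=x^3+tx.
\end{equation}
An automorphism satisfies $s^2+as=0$, $ua=a+2s$, $u^3b=b$, and $t'=u^4t+bs$. It fixes $z$ if and only if $u^3=1$. For $a=0$ we get the maps $(ut,u^2x,y)$ with $u^3=1$, which is \textbf{Case 11}. For $a\ne0$, a non-trivial solution has $s=-a$ and $u=-1$, so $p=2$. This is \textbf{Case 12}, with the involution $(t+ab,x,y+ax)$.

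\smallskip
\underline{Type $\tilde E_6$.} The degrees of $a_1,a_2,a_3,a_4,a_6$ are at most $0,0,1,1,2$. Adding a multiple of $t$ to $y$, we achieve $\deg a_6\le1$, and then $\deg a_3=1$. Constant substitutions lead to
$$y^2+a_1xy+ty=x(x-a)(x-b).$$
The coefficients of $y$, $x$, and $xy$ give $t'=u^3t$, $s=0$, and $ua_1=a_1$. Such a map fixes $z$ if and only if $u^2=1$. So a non-trivial one exists only if $p\ne2$ and $a_1=0$. This is \textbf{Case 10}, with the involution $(-t,x,-y)$.

\smallskip
\underline{Type $\tilde D_8$.} Here $a_3=a_6=0$, $\deg a_2=1$, and $a_1,a_4$ are constant. So the equation is $y^2+axy=x^3+tx^2+bx$ with $b\ne0$. An automorphism satisfies $ua=a+2s$ and $t'=u^2t+s^2+as$, so $s$ is constant. It fixes $z$ if and only if $u=1$, and then $2s=0$. This is \textbf{Case 13}, with the maps $(t+s^2+as,x,y+sx)$ for $s\in\Bbbk$.

\smallskip
\underline{Types $\tilde A_8$ and $\tilde A_7$, with $T_0$ imprimitive.} The primitive closure of $T_0$ defines a section of order $3$, respectively $2$. It meets a non-identity component of $J_0$, and the height formula \cite{OS} shows that it is disjoint from $O$. Moving it to $(0,0)$, we get
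\begin{align*}
y^2+a_1xy+a_3y&=x^3,&\Delta&=a_3^3(a_1^3-27a_3),\quad\text{respectively}\\
y^2+a_1xy&=x^3+a_2x^2+a_4x,&\Delta&=a_4^2\big((a_1^2+4a_2)^2-64a_4\big).
\end{align*}
The section passes through the node at infinity, so the second factor of $\Delta$ does not vanish there. Hence $a_3$, respectively $a_4$, is constant. In the second case, a substitution $y\mapsto y+sx$ makes $a_2$ constant. This gives the equations of \textbf{Cases 8 and 9}. An automorphism acts trivially on $J_0^0$ if and only if $\rho=u$ and $s$ is constant. Comparing coefficients, we find that it is $(ut,u^2x,u^3y)$ with $u^3=1$, respectively $u^4=1$. In Case 9 it must also preserve the sections $(e,0)$ with $e^2+ae+1=0$, so $u^2=1$.

\smallskip
It remains to see that the automorphisms found in Cases 8--13 are cohomologically trivial. Each equation has the form $tA(x,y)=B(x,y)$ with $A$ a monomial. The locus $A\ne0$ is an open subset of the affine plane, and the locus $A=0$ consists of sections with constant coordinates. So these sections generate $\MW(J)$, and our automorphisms visibly preserve them.

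They also preserve the components of $J_0$. For $\tilde A_7$ and $\tilde A_8$ they preserve the orientation of the cycle. For $\tilde E_6$ and $\tilde E_7$ every simple component meets a section, and for $\tilde D_8$ the two sections meet opposite ends of the fiber. Finally, any other fiber has at most two components, except in Case 10 with $a=b=0$. There the fiber over $t=0$ has three components, and $(0,0)$ meets a non-identity one. So all sections and all fiber components are preserved, and they generate $\Pic(J)$.
\end{proof}

\begin{remark}\label{rem:param}
In the additive cases, the scaling $(u^it,u^2x,u^3y)$, with $i=2,3,4,6$ for $\tilde D_8,\tilde E_6,\tilde E_7,\tilde E_8$, preserves the shape of the equation and multiplies $z$ by $u^{i-1}$. So we can choose the equation such that $z$ is any prescribed isomorphism $J_0^0\cong\bbG_a$. The parameters are then determined up to finitely many choices. Indeed, only finitely many sections are disjoint from $O$ and can serve as $(0,0)$. Once this section is fixed, the comparison of coefficients above shows that a substitution between two equations of the same row multiplies the parameters by powers of $u$ (and possibly swaps them in Case 10), where $u^{i-1}=1$. Similarly, in Case 9 the parameter $a$ is determined up to finitely many choices.
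\end{remark}

\begin{lemma}\label{lem:periods}
In the coordinate $z$, the period homomorphism of $(J,J_0)$ is as follows.
\begin{enumerate}
\item For \eqref{eq:E7}, it maps the roots of $T_0^\perp\cong A_1$ to $\pm b$.
\item For $y^2+ty=(x-e_1)(x-e_2)(x-e_3)$, there is an isometry $T_0^\perp\cong A_2$ under which it maps the standard roots $\varepsilon_i-\varepsilon_j$ to $e_i-e_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
The image of $T_0^\perp$ in $\MW(J)$ is the group of sections that meet $J_0^0$. In (1), it has index $2$ in the cyclic group generated by $Q=(0,0)$. If $b=0$, then $2Q=0$. Otherwise $-2Q$ lies on the tangent $by=tx$ at $Q$, so it meets $J_0^0$ at $z=b$.

In (2), let $Q_i=(e_i,0)$. If $e_i\ne e_j$, the line through $Q_i$ and $-Q_j=(e_j,-t)$ has slope $\nu=t/(e_i-e_j)$. Its third point $Q_j-Q_i$ has $x\in\nu^2+\Bbbk$ and $y=\nu(x-e_i)$, so it meets $J_0^0$ at $z=e_i-e_j$. Hence $Q_i$ and $Q_j$ are disjoint and meet the same component of $J_0$. Their difference in $\Pic(J)$ is thus a root with period $e_i-e_j$. If two or three of the $e_i$ coincide, the affine surface has a singularity of type $A_1$ or $A_2$, and its exceptional curves supply the missing roots, with period $0$.
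\end{proof}

\subsection{Multiple fibers that are additive or have at least three components}
We return to a surface $S$ of index $m>1$ with jacobian $J$. By \cite[Theorem 3.3]{DM}, $\varphi$ maps $\Aut_{\ct}(S)$ to $\Aut_{\ct}(J)$, compatibly with the actions on the base. The kernel of this map is killed by $m$, since translation by $\sigma$ changes the class of a $(-1)$-curve on the generic fiber by $m\sigma$.

\begin{theorem}\label{thm:large}
Assume that $F_0$ is additive or has at least three components. Write $S$ as the Halphen transform of $(J',J_0',P)$.
\begin{enumerate}
\item We have $\Aut_{\ct}(S)=\Aut_{\ct}(J',J_0')$.
\item The pair $(J,J_0)$ belongs to a row of Table \ref{tab:large} if and only if $(J',J_0')$ belongs to the same row.
\item Theorem \ref{thm:main} holds for these surfaces.
\end{enumerate}
\end{theorem}

\begin{proof}
Every $g\in\Aut_{\ct}(S)$ acts trivially on $\Pic^0(F_0)$. Indeed, if $F_0$ is additive, then $g$ acts by a scalar and fixes $N\ne0$. Otherwise $g$ preserves the orientation of the cycle $F_0$. So (1) follows from \eqref{eq:stab}, and $\varphi(g)\in\Aut_{\ct}(J,J_0)$ by \eqref{eq:lambda}.

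We prove (2) type by type, and compute $\Aut_{\ct}(S)^\dagger$ at the same time. Recall that $F_0$, $J_0$, and $J_0'$ have the same type.

\smallskip
\underline{Types $\tilde A_8$ and $\tilde A_7$.} For $\tilde A_8$, membership in the table depends only on $p$. For $\tilde A_7$, it also requires $T_0$ to be imprimitive. The embedding $T_0\subset L$ is the same for $S$ and $J'$. For both $S$ and $J$, it is imprimitive if and only if $\MW(J)$ has torsion. This gives (2).

A non-trivial $g\in\Aut_{\ct}(S)$ has order $n=3$, respectively $2$, with $n\neq p$, and fixes a component of $F_0$ pointwise. It acts on the conormal bundle of this component by a primitive $n$-th root of unity $\zeta$, and hence on the cotangent space of $\bbP^1$ at $f(F_0)$ by $\zeta^m$. So $g$ acts trivially on the base if and only if $n\mid m$.

\smallskip
\underline{Type $\tilde E_8$.} Every automorphism of $S$ preserves the components of $F_0$. These span $K_S^\perp$, and an isometry of $\Pic(S)$ that is trivial on $K_S^\perp$ is trivial. Since $\MW(J)=0$, Theorem \ref{thm:jac} gives
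$$\Aut_{\ct}(J',J_0')=\Aut_{\ct}(S)=\Aut(S)\cong\Aut_0(J)_\xi=\Aut_{\ct}(J,J_0).$$
The last equality holds because no non-trivial scalar fixes $\xi$. For fixed $p$, the groups in Cases 14--18 are pairwise non-isomorphic, which gives (2). The action on the base is read off from Lemma \ref{lem:E8}.

\smallskip
\underline{Types $\tilde E_6$ and $\tilde E_7$.} Choose the equation of $J'$ such that $z(P)=-1$. This identifies $\Pic^0(F_0)$ with $\bbG_a$ and $N$ with $1$. Choose the equation of $J$ such that $\lambda$ becomes $\wp(z)=z^p-z$. Then the equation of $J$ determines the triple $(J,J_0,\xi)$.

We claim that, up to an isometry of $T_0^\perp$, the period homomorphism of $(J,J_0)$ is $\bar\chi=\wp\circ\chi_E$. Let $M$ be the group of sections of $J$ that meet $J_0^0$. Both $S$ and $J$ give a surjection of $A_1$ or $A_2$ onto $M$ with kernel $T_1$, and it suffices to show that the two agree up to isometry. If $T_1\ne0$, then $M$ is $0$ or $\bbZ$ and this is clear. If $T_1=0$, we must compare two quadratic forms on $M$. An element of $M$ is represented on $S$ and on $J$ by divisors orthogonal to all fiber components. Pull them back to a common regular model after a base change that trivializes the torsor. The pull-backs agree on the generic fiber and are orthogonal to all fiber components, so they have the same self-intersection. This proves the claim.

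Suppose that $(J',J_0')$ is in Case 10, respectively 11. Then $S$ has a cohomologically trivial automorphism of order $2$, respectively $3$. This order is prime to $m=p$, so the image under $\varphi$ has the same order. By Proposition \ref{prop:marked}, $(J,J_0)$ is in the same case. By Lemma \ref{lem:periods} and the claim, its parameters are obtained from those of $J'$ by applying $\wp$, up to the effect of an isometry. This effect is a sign change of $b$ in Case 11, and a permutation, translation, or sign change of $(e_1,e_2,e_3)$ in Case 10. All of these are realized by substitutions that preserve $z$. For the signs, use $y\mapsto y-b$, respectively the scaling with $u^2=-1$ followed by the inversion.

Since $\wp$ is surjective, every triple $(J,J_0,\xi)$ in Case 10 or 11 therefore belongs to the Halphen transform of a surface from the same case. By Theorem \ref{thm:jac} (1), it belongs to no other surface. So if $(J,J_0)$ is in one of these cases, then $\Aut_{\ct}(J',J_0')=\Aut_{\ct}(S)$ has order $2$, respectively $3$, and $(J',J_0')$ is in the same case. Here $\varphi$ is injective on $\Aut_{\ct}(S)$ and its image acts faithfully on the base, so $\Aut_{\ct}(S)^\dagger$ is trivial.

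For $p=2$, Case 12 consists of all pairs of type $\tilde E_7$ that are not in Case 11, so (2) holds for it too. If $b\ne0$, then $T_1=0$ by Lemmas \ref{lem:roots} and \ref{lem:periods}, so $\MW(J)\cong\bbZ$. Hence the involution of $S$ maps to the involution of $J$, which acts on the base by $t\mapsto t+ab$. If $b=0$, then all of $\Aut_{\ct}(J,J_0)$ acts trivially on the base. Both possibilities occur, since $b=\wp(b')$ for the parameter $b'$ of $J'$.

\smallskip
\underline{Type $\tilde D_8$.} Membership in the table is equivalent to $p=2$, so (2) is clear. Let $p=2$, and write $J'$ as $y^2+a'xy=x^3+tx^2+b'x$ with $z(P)=1$. In the coordinates $\tau=1/t$, $X=x\tau^2$, $Y=y\tau^3$, we have $P=(0,1,1)$, and $X+1+(a'+1)\tau$ vanishes to order $2$ at $P$. So $f$ is given by the function
$$I=x+t^2+(a'+1)t.$$
The automorphism with parameter $s$ adds $s(s+1)(s+a')(s+a'+1)$ to $I$. Hence $\Aut_{\ct}(S)^\dagger=\{0,1,a',a'+1\}\subset\bbG_a$.

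It remains to show that $a'\in\{0,1\}$ if and only if $a=0$, that is, if and only if $f$ is quasi-elliptic. If $a=0$, then $\Aut_{\ct}(J,J_0)$ acts faithfully on the base. So $\Aut_{\ct}(S)^\dagger\subseteq\MW(J)=\bbZ/2\bbZ$ and $a'\in\{0,1\}$. Conversely, if $a'=0$, the generic fiber of $f$ is a purely inseparable cover of the $t$-line. If $a'=1$, it is the curve $v^2+v=I+b'/(t^2+I)$ over $\Bbbk(I)$, where $v=y/x+t$. Both curves are geometrically rational.

\smallskip
Finally, (1), (2), and Proposition \ref{prop:marked} give the list, the groups $\Aut_{\ct}(S)$, and the description of all the surfaces as Halphen transforms. In particular, all cases exist. By Lemma \ref{lem:curves} (1) and Remark \ref{rem:param}, the number of moduli is the number of parameters.
\end{proof}

\subsection{Multiple fibers of types $\tilde A_0$, $\tilde A_0^*$, and $\tilde A_1$}

\begin{theorem}\label{thm:small}
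Theorem \ref{thm:main} holds for the surfaces with $F_0$ of type $\tilde A_0$, $\tilde A_0^*$, or $\tilde A_1$.
\end{theorem}

\begin{proof}
By \eqref{eq:stab} and Lemma \ref{lem:trivial}, $\Aut_{\ct}(S)$ acts faithfully on $\Pic^0(F_0)$. It fixes $\im(\chi)$ pointwise, and $N\in\im(\chi)$. The fixed points of a non-trivial automorphism of an elliptic curve form a group $0$, $\bbZ/2\bbZ$, $\bbZ/3\bbZ$, or $(\bbZ/2\bbZ)^2$, and the last occurs only for the inversion with $p\ne2$. The inversion of $\bbG_m$ fixes $\{\pm1\}$. So if $\Aut_{\ct}(S)$ is non-trivial, Lemma \ref{lem:roots} leaves three possibilities.
\begin{enumerate}
\item[(a)] $F_0$ is irreducible, $m\in\{2,3\}$, and $\bar\chi=0$. Then $T_1=E_8$.
\item[(b)] $F_0$ is smooth, $m=2$, $p\ne2$, and $\im(\chi)=\Pic^0(F_0)[2]$. Then $\Ker(\bar\chi)$ has index $2$ in $E_8$. A non-zero class in $E_8/2E_8$ is represented by a vector of square $-4$ or $-2$, and accordingly $T_1=D_8$ or $E_7\oplus A_1$.
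\item[(c)] $F_0$ is of type $\tilde A_1$, $m=2$, $p\ne2$, and $\bar\chi=0$. Then $T_1=T_0^\perp=E_7$.
\end{enumerate}
We now compute $\Aut_{\ct}(S)$ in each of these situations.

\smallskip
\underline{Situation (a).} Here $S$ has a simple fiber of type $\tilde E_8$. As in the previous proof,
$$\Aut_{\ct}(S)=\Aut(S)\cong\Aut_0(J)_\xi.$$
The inversion fixes $\xi$ if and only if $m=2$. By Lemma \ref{lem:E8}, the elliptic surfaces $J$ with further automorphisms are the following.
\begin{itemize}
\item $y^2=x^3+t$ with $p\ne2,3$. The group $\bbG_m$ permutes the smooth fibers transitively, with stabilizer $\bbZ/6\bbZ$. The elements of order $3$ fix exactly two non-zero points of a fiber. These have order $3$ and are interchanged by the inversion. After a change of coordinates, this is \textbf{Case 1}.
\item $y^2+y=x^3+t$ with $p=2$. The fibers over $t\ne\infty$ are supersingular, so $m=3$. They are permuted transitively, and the stabilizer of one of them is its automorphism group of order $24$. This group is transitive on the eight points of order $3$, with stabilizer $\bbZ/3\bbZ$. This is again \textbf{Case 1}.
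\item $y^2=x^3+x+t$ with $p\ne2,3$. The group is generated by $(-t,-x,\sqrt{-1}\,y)$, which fixes only $\xi=(0,0)$ over $t=0$. This is \textbf{Case 2}.
\item $y^2=x^3+x+t$ with $p=3$. The fibers over $t\ne\infty$ are supersingular, so $m=2$. The group $\bbG_a\rtimes\bbZ/4\bbZ$ is transitive on the curve $y=0$ of points of order $2$, with stabilizer $\bbZ/4\bbZ$. This is again \textbf{Case 2}.
\end{itemize}
For all other triples, the stabilizer is trivial if $m=3$ and is generated by the inversion if $m=2$. The latter gives \textbf{Cases 3 and 4}. The actions on the base are visible from the formulas.

By Lemma \ref{lem:curves} (2) with $C=0$, the surfaces in (a) are exactly the Halphen transforms of surfaces $J'$ with a fiber of type $\tilde E_8$ at a point $P$ of order $m$ on a smooth or nodal fiber. By \eqref{eq:stab}, the list above, with $P$ in place of $\xi$, shows that Cases 1--4 all exist.

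\smallskip
\underline{Situations (b) and (c).} First suppose only that $F_0$ is smooth, $m=2$, $p\ne2$, and $T_1=D_8$ or $E_7\oplus A_1$. Then $\MW(J)=\{0,\sigma\}$, and $\im(\chi)$ is the preimage under $\lambda$ of the group generated by the point $\sigma\cap J_0$ of order $2$. On the other hand, $\lambda(\Pic^0(F_0)[2])$ is the kernel $\langle\xi\rangle$ of the dual isogeny. So (b) holds if and only if $\xi$ lies on $\sigma$. Thus (b) is equivalent to \textbf{Cases 5 and 6}, and (c) is equivalent to \textbf{Case 7}.

In both situations, only $\pm1$ fixes $\im(\chi)$, so $|\Aut_{\ct}(S)|\le2$. Since $\im(\chi)$ is killed by $2$, Lemma \ref{lem:curves} (2) gives a curve $E$ with $\im(\chi_E)\cap\langle N\rangle=0$. Then $\Ker(\chi_E)=\Ker(\bar\chi)$, so the root lattice $T_0\oplus T_1$ of $J'$ is the same as that of $S$, namely $D_8$ or $E_7\oplus A_1$. The Mordell--Weil group and the component groups of $J'$ are therefore killed by $2$. Hence the inversion of $J'$ is cohomologically trivial. It fixes $P$, so it defines an involution $g\in\Aut_{\ct}(S)$.

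For the same reason, the inversion of $J$ is cohomologically trivial. It agrees with $\varphi(g)$ on $J_0^0$, so it equals $\varphi(g)$ by Lemma \ref{lem:trivial}. Thus $g$ acts trivially on the base.

Conversely, let $p\neq 2$ and let $J'$ have root lattice $D_8$ or $E_7\oplus A_1$. By the normal forms in the proof of Proposition \ref{prop:marked} and Lemma \ref{lem:periods}, $J'$ is one of
$$y^2=x^3+tx^2+x,\qquad y^2=x^3+x^2+tx,\qquad y^2=x^3+tx.$$
The Halphen transform at a point of order $2$ on a smooth fiber, not lying on the section $(0,0)$, satisfies (b). The Halphen transform of the second surface at the point of order $2$ on the identity component over $t=0$ satisfies (c). We have just seen that all surfaces in (b) and (c) arise in this way.

\smallskip
In all three situations there are finitely many surfaces $J'$. In Cases 1, 2, 4, and 7, the pair $(J',P)$ is unique up to isomorphism. In Cases 3, 5, and 6, the point $P$ moves in a curve, and $\Aut_0(J')$ is finite for at least one $J'$. Lemma \ref{lem:curves} (1) now gives the numbers of moduli.
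\end{proof}

\begin{remark}\label{rem:compare}
We compare our tables with \cite[Theorem 6.8]{DM}, whose cases carry primes.
\begin{enumerate}
\item The eight cases named in Remark \ref{rem:intro} have configurations of fibers that do not appear in our tables. The other $35$ exist. Indeed, for $p\nmid m$ every triple occurs by classical Ogg--Shafarevich theory. We showed that every triple in Cases 10 and 11 occurs, as do both alternatives in Cases 12 and 13. In the remaining cases with $p\mid m$, the row and $p$ determine $J$.
\item In Cases $9'$ and $13'$ the bound $\bbZ/4\bbZ$ is never attained, and Case $9'$ has one modulus rather than none.
\item By Lemma \ref{lem:E8}, the groups $\Aut_{\ct}(J)$ in Cases 4 and 7 of \cite[Theorem 6.4]{DM} should be $\bbG_a\rtimes\bbZ/4\bbZ$ and $(\bbG_a\circ Q_8)\rtimes\bbZ/3\bbZ$. The additional automorphisms are $(-t,-x,\sqrt{-1}\,y)$ on $y^2=x^3+x+t$ for $p=3$, and $(t,\zeta_3x,y)$ on $y^2+y=x^3+t$ for $p=2$. They account for the group $\bbZ/4\bbZ$ in Case $4'$ and for the new surface of index $3$ in characteristic $2$.
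\end{enumerate}
\end{remark}

\section{Tame torsors under quasi-elliptic curves}

In this section we prove Theorem \ref{thm:OS}. We use the notation of Section \ref{sec:jac} and assume that $Y$ is quasi-elliptic, so $p\in\{2,3\}$.

\begin{lemma}\label{lem:Phi}
For a suitable uniformizer $t$, the group $G$ is the kernel of one of the following homomorphisms $\Phi:\bbG_a^2\to\bbG_a$.
\begin{enumerate}
\item If $p=3$, then $\Phi(s,v)=v^3+ts^3+t^ks$ or $v^3+ts^3+t^kv$, with $k\in\{2,3\}$.
\item If $p=2$, then $\Phi(s,v)=v^2+ts^4+t^2Av+t^3B^2s^2+t^3Ds$, where $A,B,D\in R$ and not all of $A/t^2$, $B/t$, $D/t^3$ lie in $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to show that $\{\Phi=0\}$ is birational to $Y$, since a birational map between forms of the affine line with compactification $Y$ is an isomorphism, and becomes a homomorphism after a translation.

If $p=3$, then $Y$ is given by $y^2=x^3+a_6$. After removing cubes, rescaling, and changing the uniformizer, $a_6=t^i$ with $i\in\{1,2,4,5\}$. Dividing $\Phi$ by $s^3$, respectively $v^3$, gives such an equation with $i\equiv3k+1$, respectively $3k-4$, modulo $6$. All four values of $i$ occur.

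If $p=2$, then $K=K^2\oplus tK^2$, so $Y$ has an equation $y^2=x^3+t(B^2x^2+A^2x+D^2)$. After rescaling, $A,B,D$ are as stated. Replacing $x$ by $x+tB^2$ and translating $y$ gives $y^2=x^3+(tA^2+t^2B^4)x+tD^2$. By \cite[Lemma 6.1]{KS}, whose proof is an explicit change of variables, this curve is birational to $y^2+Ay=tx^4+tB^2x^2+Dx$. Now set $s=tx$ and $v=t^2y$.
\end{proof}

Put $q=6/p$. For $\gamma\in\Bbbk$, let $\omega_\gamma\in H^1(K,G)$ be the class of the torsor
\begin{equation}\label{eq:torsor}
\Phi(s,v)+\gamma t^q=0.
\end{equation}
The map $\gamma\mapsto\omega_\gamma$ is additive.

\begin{proposition}\label{prop:tame}
If $\gamma\ne0$, then $\omega_\gamma$ is non-zero and tame.
\end{proposition}

\begin{proof}
For $s,v\in K$, the non-zero terms among $v^p$, $ts^{6-p}$, and $\gamma t^q$ have distinct valuations. The smallest is at most $q$, and this implies that every other term of \eqref{eq:torsor} has larger valuation than the smallest one. So there are no $K$-points. Hence $\omega_\gamma$ has order $p$, and its minimal model $X$ has special fiber $pF$.

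Let $V$ be the weighted blow-up at the origin of the surface \eqref{eq:torsor} in $\Spec R[s,v]$, with weights $(1,p,q)$ for $(s,t,v)$. The three terms above have weight $6$, and all others have larger weight. So the exceptional curve $Z\subset\bbP(1,p,q)$ avoids the singular points of $\bbP(1,p,q)$, and it is a Cartier divisor on $V$. In the chart $t=s^pT$, $v=s^qU$, it is the cuspidal cubic
$$U^p+T+\gamma T^q=0.$$
The surface $V$ is regular away from the cusp $(T_0,U_0)$ of $Z$.

\smallskip\noindent\textit{Claim: At the cusp, $V$ has at worst a rational double point.}

If $p=3$, then $T_0=U_0^3=1/\gamma$, and the local equation is
$$(U-U_0)^3+\gamma(T-T_0)^2+(\text{unit})\cdot s^i=0,\qquad i\in\{1,2,4,5\}.$$
This is regular or of type $A_2$, $E_6$, or $E_8$. If $p=2$, then $T_0^2=1/\gamma$ and $U_0=0$. With $\tau=T-T_0$, the local equation is
$$U^2+\gamma T_0\tau^2+\gamma\tau^3+sT^2AU+s^2T^3B^2+sT^3D=0,$$
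where $A=\sum A_jt^j$, $B=\sum B_jt^j$, and $D=\sum D_jt^j$ are evaluated at $t=s^2T$. We apply the recognition procedure of \cite[\S24]{Lip}.
\begin{itemize}
\item If $D_0\ne0$, the point is regular.
\item If $D_0=0$ and $A_0\ne0$, the quadratic part is not a square, so the type is $A_n$.
\item If $A_0=D_0=0$, the quadratic part is $U_1^2$, where $U_1=U+\sqrt{\gamma T_0}\,\tau+T_0^{3/2}B_0s$. The cubic part is $\gamma\tau^3+T_0^2B_0^2s^2\tau+T_0^4D_1s^3$. Unless $B_0=D_1=0$, it is not a cube, so the type is $D_n$.
\item If $A_0=B_0=D_0=D_1=0$, give $(s,\tau,U_1)$ the weights $(1,2,3)$. The terms of weight less than $6$ are $\sqrt{\gamma T_0}\,T_0^3A_1s^3\tau+T_0^5D_2s^5$. By Lemma \ref{lem:Phi} they do not both vanish, so the type is $E_7$ or $E_8$.
\end{itemize}
This proves the claim.

\smallskip
Let $Q_0$ be the smooth point $T=U=0$ of $Z$ and let $Q_\infty$ be its point at infinity. The divisor of $s$ shows that $\calO_Z(Z)=\calO_Z(-Q_\infty)$. The divisor of $t$ is $p(Z+\Gamma)$, where $\Gamma$ is the strict transform of the line $t=v=0$, which meets $Z$ transversally in $Q_0$. So $\calO_Z(Z+\Gamma)=\calO_Z(Q_0-Q_\infty)$ is non-trivial.

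Let $\pi:\tilde V\to V$ be the minimal resolution and let $\tilde Z=\pi^*Z$. Since $R^1\pi_*\calO_{\tilde V}=0$, we have $\pi_*\calO_{\tilde Z}=\calO_Z$. So this line bundle remains non-trivial on $\tilde Z$. The surface $\tilde V$ is open in a regular proper model of the torsor, hence it maps to $X$. The pull-back of $F$ is $\pi^*(Z+\Gamma)$, which contains $\tilde Z$. Thus $\tilde Z$ maps to $F$, and the pull-back of $\calO_F(F)$ is non-trivial. Therefore $\calO_F(F)$ has order $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:OS}]
Fix a coordinate on $G_0$. Pulling back the Artin--Schreier isogeny along linear maps identifies $\Ext^1(G_0,\bbZ/p\bbZ)$ with $\Bbbk$. Let $\Bbbk'$ be the algebraic closure of a rational function field $\Bbbk(\gamma_1,\gamma_2)$. Applying Propositions \ref{prop:local} and \ref{prop:tame} over $\Bbbk'$, we get an injective additive map
$$\psi:\Bbbk'\to\Bbbk',\qquad\gamma\mapsto\xi(\omega_\gamma).$$
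It commutes with $\Aut(\Bbbk'/\Bbbk)$ and extends the corresponding map over $\Bbbk$. Hence $\psi(\gamma_1)$ lies in the perfect closure of $\Bbbk(\gamma_1)$, say $\psi(\gamma_1)^{p^n}=h(\gamma_1)$ for a rational function $h$ over $\Bbbk$. All elements $\gamma\in\Bbbk'\setminus\Bbbk$ are conjugate to $\gamma_1$, so they satisfy $\psi(\gamma)^{p^n}=h(\gamma)$. In particular $h(\gamma_1+\gamma_2)=h(\gamma_1)+h(\gamma_2)$, so $h$ is a non-zero additive polynomial. By additivity, the formula also holds for $\gamma\in\Bbbk$. Thus $\psi(\Bbbk)=\Bbbk$.

By Proposition \ref{prop:local}, every tame class is therefore equal to some $\omega_\gamma$ with $\gamma\in\Bbbk$. These classes form a subgroup, and $\xi$ maps it isomorphically onto $\Ext^1(G_0,\bbZ/p\bbZ)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BT} A. Bertapelle and J. Tong, \emph{On torsors under elliptic curves and Serre's pro-algebraic structures}, Math. Z. 277 (2014), 91--147.

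\bibitem{CDL} F. Cossec, I. Dolgachev, and C. Liedtke, \emph{Enriques surfaces I}, 2nd edition, Springer, 2025.

\bibitem{Do} I. Dolgachev, \emph{Integral models and torsors of inseparable forms of $\bbG_a$}, arXiv:2105.06425.

\bibitem{DM} I. Dolgachev and G. Martin, \emph{Automorphism groups of rational elliptic and quasi-elliptic surfaces in all characteristics}, Adv. Math. 400 (2022); arXiv:2101.05246.

\bibitem{GHK} M. Gross, P. Hacking, and S. Keel, \emph{Moduli of surfaces with an anti-canonical cycle}, Compos. Math. 151 (2015), 265--291.

\bibitem{KS} T. Katsura and M. Sch\"utt, \emph{Normal forms for quasi-elliptic Enriques surfaces and applications}, \'Epijournal G\'eom. Alg\'ebrique 8 (2024), Article 8.

\bibitem{Li} S. Lichtenbaum, \emph{Duality theorems for curves over $p$-adic fields}, Invent. Math. 7 (1969), 120--136.

\bibitem{Lip} J. Lipman, \emph{Rational singularities, with applications to algebraic surfaces and unique factorization}, Publ. Math. IH\'ES 36 (1969), 195--279.

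\bibitem{LLR} Q. Liu, D. Lorenzini, and M. Raynaud, \emph{N\'eron models, Lie algebras, and reduction of curves of genus one}, Invent. Math. 157 (2004), 455--518.

\bibitem{Lo} E. Looijenga, \emph{Rational surfaces with an anticanonical cycle}, Ann. of Math. 114 (1981), 267--322.

\bibitem{OS} K. Oguiso and T. Shioda, \emph{The Mordell--Weil lattice of a rational elliptic surface}, Comment. Math. Univ. St. Pauli 40 (1991), 83--99.

\bibitem{Ra} M. Raynaud, \emph{Sp\'ecialisation du foncteur de Picard}, Publ. Math. IH\'ES 38 (1970), 27--76.

\bibitem{Sa} H. Sakai, \emph{Rational surfaces associated with affine root systems and geometry of the Painlev\'e equations}, Comm. Math. Phys. 220 (2001), 165--229.

\bibitem{St} C. Stadlmayr, \emph{Rational (quasi-)elliptic surfaces with global vector fields in odd characteristic}, arXiv:2606.25839.

\bibitem{Su} T. Suzuki, \emph{Class field theory, Hasse principles and Picard--Brauer duality for two-dimensional local rings}, arXiv:2210.01396.

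\end{thebibliography}

\end{document}
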